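\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\e}{\mathrm e}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Hardy--Littlewood Constants from a Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_{m,p}$ and $D_m$ be the best constants in the Hardy--Littlewood and
Bohnenblust--Hille inequalities for complex $m$-homogeneous polynomials.
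Pellegrino and Teixeira showed by an entropy argument that
$D_{m,p_m}\le(1+o(1))D_m$ when $p_m/m^2\to\infty$. We give a one-page proof.
The variables are rescaled by a fixed point of a monotone map, and the theorem
then follows from the arithmetic--geometric mean and H\"older inequalities.
The same fixed point leads to shorter proofs of their results near $p=m$, in a
stronger form. In particular, $D_{m,p_m}\sim m$ holds for
$0\le p_m-m=o(m^{1/3})$, where they required $p_m-m\to0$.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and proof mechanisms}

\section{Introduction}\label{sec:intro}

To settle Bohr's problem on the absolute convergence of Dirichlet series,
Bohnenblust and Hille \cite{BH} showed that the supremum of an $m$-homogeneous
polynomial on the polydisc controls the $\ell_{2m/(m+1)}$-norm of its
coefficients, uniformly in the number of variables. The best constant $D_m$ was
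later shown to grow at most exponentially \cite{DFOOS}, then subexponentially
\cite{BPS}, and recently at most polynomially \cite{PTBH}.

Replacing the polydisc by the unit ball of $\ell_p$ leads to the
Hardy--Littlewood inequalities. They were proved for bilinear forms in
\cite{HL}, and in higher degree by Praciano-Pereira \cite{PP} and by Dimant and
Sevilla-Peris \cite{DS}. Polynomial estimates derived from multilinear ones
carry a polarization factor much larger than $D_m$. Pellegrino and Teixeira
\cite{PT} removed this loss: their main theorem says that the
Hardy--Littlewood constant is asymptotically at most $D_m$ once $p$ is large
compared with $m^2$. Their proof rescales the variables by the marginals of a
probability distribution on the monomials and follows two Shannon entropies
through three applications of Jensen's inequality. That argument has since been
carried over to finite local systems in \cite{BNPR}.

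The purpose of this note is to give a simpler proof, based on a different
choice of the rescaling.

Throughout, $m\ge2$, and $\Pol_m(\C^n)$ consists of the polynomials
$P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ in $n$ complex variables. Put
\[
 \|P\|_p:=\sup_{\|z\|_{\ell_p}\le1}|P(z)|,\qquad
 |P|_q:=\|(a_\alpha)\|_{\ell_q}.
\]
Norms in $L^1$ and $L^2$ refer to the Haar probability measure of the torus.
With $q_m:=2m/(m+1)$, define the exponent $q(m,p)$ by
\begin{equation}\label{eq:exponent}
 \frac1{q(m,p)}:=
 \begin{cases}
  1-m/p,&m\le p\le2m,\\
  1/q_m-1/p,&2m\le p\le\infty.
 \end{cases}
\end{equation}
Let $D_{m,p}$ be the smallest constant such that
$|P|_{q(m,p)}\le D_{m,p}\|P\|_p$ for all $n$ and all $P\in\Pol_m(\C^n)$. Thus
$D_m=D_{m,\infty}$. The last assertion of the following theorem is
\cite[Theorem~A]{PT}.

\begin{maintheorem}\label{thm:A}
For $2m\le p<\infty$,
\begin{equation}\label{eq:A}
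 D_{m,p}\le D_m^{1-2m/p}\bigl(\e\sqrt m\,2^{(m-1)/2}\bigr)^{2m/p}
 \le\e^{2m^2/p}D_m.
\end{equation}
Consequently, $D_{m,p_m}\le(1+o(1))D_m$ if $p_m/m^2\to\infty$.
\end{maintheorem}

The whole proof is in Section~\ref{sec:upper}. Beyond textbook inequalities it
uses only Bayart's inequality \eqref{eq:bayart}, which \cite{PT} also uses.

The other two theorems of \cite{PT} concern $p$ near $m$. With two further
lemmas, our rescaling gives both in a stronger form.

\begin{maintheorem}\label{thm:B}
Let $m<p\le2m$ and $y:=(p-m)/m^{1/3}$. Then
\begin{equation}\label{eq:B}
 m^{m/p}\le D_{m,p}\le m^{m/p}\exp\bigl(44\max\{y,y^{3/2}\}\bigr).
\end{equation}
In particular, for fixed $a>0$, one has
$\log D_{m,p}=\log m+O(\sqrt{\log m})$ as $m\to\infty$, uniformly for
$m<p\le m+a(m\log m)^{1/3}$.
\end{maintheorem}

For comparison, put $c=8/(3\pi\sqrt3)$. In \cite[Theorem~B]{PT},
$\log D_{m,p}$ is bounded by $(1+ca^{3/2}+o(1))\log m$ for
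$p-m\le a(m/\log m)^{1/3}$, and by $(ca^{3/2}+o(1))(\log m)^2$ for
$p-m\le a(m\log m)^{1/3}$. Theorem~\ref{thm:B} gives both bounds with $c=0$.

\begin{maintheorem}\label{thm:C}
Let $p_m\ge m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D_{m,m}=m$.
\item If $p_m-m=o(m^{1/3})$, then $D_{m,p_m}=(1+o(1))m$.
\item If $p_m-m=o\bigl(m^{1/3}(\log m)^{2/3}\bigr)$, then
$D_{m,p_m}=m^{1+o(1)}$.
\end{enumerate}
\end{maintheorem}

Part (i) is \cite[Theorem~C(i)]{PT}; a weighted version appears in
\cite{BNRS}. The conclusions of (ii) and (iii) were obtained in \cite{PT} for
$p_m-m\to0$ and for $p_m-m=o((m/\log m)^{1/3})$, respectively. We do not claim
that the wider ranges above are optimal.

\section{Proof mechanisms}\label{sec:mechanisms}

Both ranges of $p$ are reduced to one kind of estimate on the polydisc. For
$Q=\sum b_\alpha z^\alpha\in\Pol_m(\C^n)$ and $2\le r<\infty$, measure the
coefficients that involve the variable $z_i$ by
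\[
 s_{i,r}(Q):=\Bigl(\sum_\alpha\alpha_i|b_\alpha|^r\Bigr)^{1/r}
 \le|\partial_iQ|_r,
 \qquad
 s_{i,\infty}(Q):=\max_{\alpha:\,\alpha_i>0}|b_\alpha|.
\]
For $2\le r\le\infty$, let $K_{m,r}$ be the smallest constant such that, for
all $n$ and $Q$,
\begin{equation}\label{eq:K}
 \sum_{i=1}^ns_{i,r}(Q)\le K_{m,r}\|Q\|_\infty.
\end{equation}

\medskip
\noindent\textbf{Rescaling by a fixed point.}\par\smallskip
Let $p<\infty$ and $\Delta:=\{t\in[0,\infty)^n:\sum_it_i\le1\}$. For
$t\in\Delta$ put
\[
 P_t(z):=P(t_1^{1/p}z_1,\dots,t_n^{1/p}z_n)
 =\sum_\alpha a_\alpha t^{\alpha/p}z^\alpha.
\]
The substitution maps the polydisc into the unit ball of $\ell_p^n$, so
\begin{equation}\label{eq:rescale}
 \|P_t\|_\infty\le\|P\|_p\qquad(t\in\Delta).
\end{equation}
Returning from $P_t$ to $P$ means dividing the coefficients by $t^{\alpha/p}$.
This does no harm if small weights occur only together with small coefficients
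of $P_t$. We therefore ask for
\[
 s_{i,r}(P_t)\le t_i\qquad(1\le i\le n).
\]
The left-hand sides increase with $t$, and for suitably normalized $P$ their
sum is less than $1$ on all of $\Delta$. Hence a solution can be found by
iteration, and no formula for it is needed.

The rescaling $P_t$, the use of derivative sums, and the interpolation
parameter $2m/p$ are taken from \cite{PT}. The change is the implicit choice of
$t$, which replaces the entropy computations of \cite[Lemmas~3.2 and~4.1]{PT}.
Building a weight by iteration is itself an old device, familiar from
Gagliardo's converse to the Schur test \cite{Gagliardo} and from the Rubio de
Francia algorithm. In a related spirit, Lacruz \cite{Lacruz} derived the
bilinear Hardy--Littlewood inequalities for positive operators from Maurey's
factorization theorem.

\medskip
\noindent\textbf{Scalar contraction and greedy coloring.}\par\smallskip
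Near $p=m$ we need $K_{m,r}$ for large $r$. Following \cite{PT}, we tensorize a
one-variable $H^1$ estimate, proved by factoring the function and setting one
large coefficient aside. In place of their eigenvalue computation, a first
moment shows that the nearby coefficients decay like a Gaussian. This saves a
factor $(\log r)^{3/2}$ in the exponent. The sharp leading constant comes from
the bound $K_{m,\infty}\le m$, which we prove by coloring the variables
greedily. It replaces the multiplicity patterns, random colorings and
anisotropic multilinear inequalities of \cite[Section~5]{PT}.

\medskip
\noindent\textbf{Proof architecture.}
\[
\begin{array}{rcl}
 \text{Lemmas \ref{lem:derivative} and \ref{lem:fixed}}
 &\Longrightarrow&\text{Theorem \ref{thm:A}},\\[1mm]
 \text{the same two, with Lemmas \ref{lem:scalar} and \ref{lem:color}}
 &\Longrightarrow&\text{Theorem \ref{thm:B}}
 \ \Longrightarrow\ \text{Theorem \ref{thm:C}(ii), (iii)}.
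\end{array}
\]

\part{Transfer from the polydisc}

\section{Upper Hardy--Littlewood range}\label{sec:upper}

\subsection{The derivative estimate}

Bayart's inequality \cite[Theorem~9]{Bayart} (see also \cite[Lemma~2]{DFOOS})
states that
\begin{equation}\label{eq:bayart}
 |F|_2\le2^{d/2}\|F\|_{L^1}\qquad\text{for every }F\in\Pol_d(\C^n).
\end{equation}
The following consequence is standard; compare \cite{DFOOS} and
\cite[Lemma~3.1]{PT}.

\begin{lemma}\label{lem:derivative}
Every $Q\in\Pol_m(\C^n)$ satisfies
$\sum_i\|\partial_iQ\|_{L^1}\le\e m\|Q\|_\infty$. Hence
$K_{m,2}\le\e m\,2^{(m-1)/2}$.
\end{lemma}

\begin{proof}
For $z,w\in\T^n$ and $|\zeta|=1/m$, homogeneity gives
$|Q(z+\zeta w)|\le(1+1/m)^m\|Q\|_\infty\le\e\|Q\|_\infty$. By Cauchy's estimate
at $\zeta=0$, we get $|\sum_iw_i\partial_iQ(z)|\le\e m\|Q\|_\infty$. Maximize
over $w$ and integrate over $z$. The bound for $K_{m,2}$ follows by applying
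\eqref{eq:bayart} to each $\partial_iQ$.
\end{proof}

\subsection{Fixed-point rescaling}

Only the case $r=2$ of the next lemma is needed for Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:fixed}
Let $2\le r<\infty$ and $m<p<\infty$, and let $P\in\Pol_m(\C^n)$ satisfy
$\|P\|_p<1/K_{m,r}$. There is $t\in\Delta$ with positive entries such that the
coefficients $b_\alpha=a_\alpha t^{\alpha/p}$ of $P_t$ satisfy
\begin{equation}\label{eq:weighted}
 \sum_\alpha|b_\alpha|^r\,t^{(1-r)\alpha/m}\le\frac1m.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varepsilon:=(1-K_{m,r}\|P\|_p)/n>0$ and
\[
 \Phi(t):=\bigl(\varepsilon+s_{i,r}(P_t)\bigr)_{i=1}^n.
\]
By \eqref{eq:K} and \eqref{eq:rescale}, $\Phi$ maps $\Delta$ into itself. It is
continuous and preserves the coordinatewise order. So the iterates
$0\le\Phi(0)\le\Phi(\Phi(0))\le\cdots$ converge to a fixed point $t\in\Delta$,
for which $t_i>s_{i,r}(P_t)\ge0$. The arithmetic--geometric mean inequality
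gives $t^{(1-r)\alpha/m}\le\sum_i\frac{\alpha_i}m\,t_i^{1-r}$. Therefore
\[
 \sum_\alpha|b_\alpha|^r\,t^{(1-r)\alpha/m}
 \le\frac1m\sum_it_i^{1-r}s_{i,r}(P_t)^r
 \le\frac1m\sum_it_i\le\frac1m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}

Put $q:=q(m,p)$, $K:=K_{m,2}$ and $\tau:=2m/p\in(0,1]$. Let $\|P\|_p<1/K$, and
take $t$ from Lemma~\ref{lem:fixed} with $r=2$. Then
\[
 |a_\alpha|=|b_\alpha|^{1-\tau}
 \bigl(|b_\alpha|^2t^{-\alpha/m}\bigr)^{\tau/2}
 \qquad\text{and}\qquad
 \frac1q=\frac{1-\tau}{q_m}+\frac\tau2.
\]
By \eqref{eq:rescale}, $|P_t|_{q_m}\le D_m\|P_t\|_\infty\le D_m/K$. H\"older's
inequality and \eqref{eq:weighted} now give
\[
 |P|_q\le|P_t|_{q_m}^{1-\tau}
 \Bigl(\sum_\alpha|b_\alpha|^2t^{-\alpha/m}\Bigr)^{\tau/2}
 \le(D_m/K)^{1-\tau}m^{-\tau/2}.
\]
This holds whenever $\|P\|_p<1/K$, so by scaling
\[
 D_{m,p}\le D_m^{1-\tau}\bigl(K/\sqrt m\bigr)^\tau.
\]
Lemma~\ref{lem:derivative} gives
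$K/\sqrt m\le\e\sqrt m\,2^{(m-1)/2}\le\e\,2^{m-1}\le\e^m$, and testing on
$z_1^m$ shows $D_m\ge1$. This proves \eqref{eq:A}. If $p_m/m^2\to\infty$, then
$p_m\ge2m$ eventually and $\e^{2m^2/p_m}\to1$; terms with $p_m=\infty$ need no
argument.\qed

\begin{remark}
The proof in \cite{PT} passes through the first inequality of \eqref{eq:A} with
$\pi/2$ in place of $\e$. The argument above gives that constant too if, as in
\cite{PT}, Cauchy's estimate is replaced by Bernstein's inequality. The latter
bounds $|\sum_i\pm c_i|$ by $m\|Q\|_\infty$ for $c_i=z_i\partial_iQ(z)$ and
$z\in\T^n$, while
$\sum_i|c_i|=\frac\pi2\int_\T\sum_i|\operatorname{Re}(\zeta c_i)|\,d\zeta
\le\frac\pi2\max_\pm|\sum_i\pm c_i|$.
\end{remark}

\part{Estimates near the critical endpoint}

\section{Lower Hardy--Littlewood range}\label{sec:lower}

In this range Lemma~\ref{lem:fixed} bounds $D_{m,p}$ directly in terms of
$K_{m,q(m,p)}$. We estimate $K_{m,r}$ first for finite $r$ and then for
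$r=\infty$, and interpolate between the two bounds.

\subsection{Scalar contraction and tensorization}

We use the Riesz factorization theorem \cite[Chapter~2]{Duren}: a function
$f\in H^1(\T)$ of norm $1$ is a product of two functions of norm $1$ in
$H^2(\T)$.

\begin{lemma}\label{lem:scalar}
Let $r\ge42^2$ and $x:=1-21/\sqrt r$. Every polynomial
$f(z)=\sum_{k\ge0}c_kz^k$ satisfies
\[
 \sum_{k\ge0}|c_k|^rx^k\le\|f\|_{L^1}^r.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{L^1}=1$. The moduli of the Fourier coefficients of the two Riesz
factors form nonnegative unit vectors $u,v\in\ell_2(\Z)$, vanishing at negative
indices, such that
\begin{equation}\label{eq:convolution}
 |c_k|\le\gamma_k:=\sum_iu_iv_{k-i}\le1.
\end{equation}
Choose $j$ with $|c_j|$ maximal. We show that the indices $k=j$ and $k>2j$
contribute at most $x^j$ to the sum, and the others at most $1-x^j$.

\smallskip
\noindent\emph{The index $j$ and the tail.}
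Put $\delta:=\sum_{i>j}(u_i^2+v_i^2)$. Then
$|c_j|\le\frac12\sum_{i\le j}(u_i^2+v_i^2)=1-\delta/2$. For $k>2j$, each
product in \eqref{eq:convolution} has an index larger than $j$, so the
Cauchy--Schwarz inequality gives
\[
 |c_k|\le\Bigl(\sum_{i>j}u_i^2\Bigr)^{1/2}+\Bigl(\sum_{i>j}v_i^2\Bigr)^{1/2}
 \le\sqrt{2\delta}.
\]
Thus $|c_k|^2\le4(1-|c_j|)\le4(1-|c_k|)$, which forces $|c_k|\le5/6$. Since
$4(5/6)^{r-2}\le1-x$, we obtain $|c_k|^r\le(1-x)(1-|c_j|)$. Hence
\begin{equation}\label{eq:tail}
 |c_j|^rx^j+\sum_{k>2j}|c_k|^rx^k\le|c_j|x^j+(1-|c_j|)x^j=x^j.
\end{equation}

\smallskip
\noindent\emph{The remaining indices.}
These exist only if $j\ge1$. Restrict $u$ and $v$ to $[0,2j]$ and renormalize
them, which is possible because $c_j\ne0$. Then \eqref{eq:convolution} still
holds for $0\le k\le2j$. Put $\mu:=\sum_ii(u_i^2+v_i^2)$. For such $k$, the
Cauchy--Schwarz inequality gives
\[
 |\mu-k|=\Bigl|\sum_{|i|\le2j}i\,(u_i-v_{k-i})(u_i+v_{k-i})\Bigr|
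 \le2j\sqrt{(2-2\gamma_k)(2+2\gamma_k)}\le4j\sqrt{1-|c_k|^2}.
\]
Applying this to $k$ and to $j$, and using $|c_k|\le|c_j|$, we get
$|k-j|\le8j\sqrt{1-|c_k|^2}$. Therefore
\[
 |c_k|^r\le\varphi(1-k/j),\qquad\text{where }\varphi(s):=\e^{-rs^2/128}.
\]
Pair each $k<j$ with $2j-k$. On $0\le k<j$ the factor $\varphi(1-k/j)$
increases and $x^k$ decreases, so Chebyshev's sum inequality yields
\[
 \sum_{\substack{0\le k\le2j\\k\ne j}}|c_k|^rx^k
 \le2\sum_{k=0}^{j-1}\varphi(1-k/j)\,x^k
 \le\Bigl(\frac2j\sum_{l=1}^j\varphi(l/j)\Bigr)\frac{1-x^j}{1-x}.
\]
The bracket is at most $2\int_0^\infty\varphi=\sqrt{128\pi/r}<1-x$. Adding
\eqref{eq:tail} finishes the proof.
\end{proof}

The passage to several variables is the usual induction with Minkowski's
inequality, as in \cite{Helson} and \cite{PT}.

\begin{proposition}\label{prop:Kr}
For $2\le r<\infty$, one has $K_{m,r}\le m\exp(1+42\,m\,r^{-3/2})$.
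\end{proposition}

\begin{proof}
By Lemma~\ref{lem:derivative}, it suffices to show that
\begin{equation}\label{eq:L1lr}
 |F|_r\le\exp(42\,d\,r^{-3/2})\|F\|_{L^1}\qquad(F\in\Pol_d(\C^n)).
\end{equation}
For $r\le42^2$ this follows from \eqref{eq:bayart} and
$|F|_\infty\le\|F\|_{L^1}$, which give
$|F|_r\le|F|_2^{2/r}|F|_\infty^{1-2/r}\le2^{d/r}\|F\|_{L^1}$.

For $r\ge42^2$, take $x$ as in Lemma~\ref{lem:scalar}. We claim that
$\sum_\alpha|c_\alpha|^rx^{|\alpha|}\le\|F\|_{L^1}^r$ for every polynomial
$F=\sum c_\alpha z^\alpha$ in $n$ variables. Write $F=\sum_kF_k(z')z_n^k$.
Induction on $n$, Minkowski's integral inequality and Lemma~\ref{lem:scalar}
give, in turn,
\[
 \Bigl(\sum_\alpha|c_\alpha|^rx^{|\alpha|}\Bigr)^{1/r}
 \le\Bigl(\sum_k\|F_k\|_{L^1}^rx^k\Bigr)^{1/r}
 \le\int_{\T^{n-1}}\Bigl(\sum_k|F_k(z')|^rx^k\Bigr)^{1/r}dz'
 \le\|F\|_{L^1}.
\]
For $d$-homogeneous $F$ this reads $|F|_r\le x^{-d/r}\|F\|_{L^1}$. As
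$x\ge1/2$, we have $-\log x\le2(1-x)=42/\sqrt r$, and \eqref{eq:L1lr} follows.
\end{proof}

\subsection{Greedy coloring}

We split the variables into $m$ classes, each of which can be treated like the
linear terms in Bohr's classical inequality \cite{Bohr}.

\begin{lemma}\label{lem:color}
One has $K_{m,\infty}\le m$.
\end{lemma}

\begin{proof}
Let $Q=\sum b_\alpha z^\alpha\in\Pol_m(\C^n)$. List all monomials of degree $m$
in order of nonincreasing $|b_\alpha|$, and let $z^{\alpha(i)}$ be the first one
that contains $z_i$. Then $s_{i,\infty}(Q)=|b_{\alpha(i)}|$.

Go through the list with $m$ colors. At each monomial, give its uncolored
variables distinct colors that do not yet occur in that monomial. This is
possible because it has at most $m$ variables. The variable $z_i$ is colored at
$z^{\alpha(i)}$, and no other variable of that monomial has the same color.

Let $S\subset\{1,\dots,n\}$ be a color class. It suffices to prove
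$\sum_{i\in S}|b_{\alpha(i)}|\le\|Q\|_\infty$. Average
$Q(\omega_1z_1,\dots,\omega_nz_n)$ over the compact group
\[
 \{\omega\in\T^n:\omega^{\alpha(i)}=1\text{ for all }i\in S\}.
\]
By the duality between subgroups of $\Z^n$ and closed subgroups of $\T^n$
\cite[Section~2.1]{Rudin}, the average retains exactly the terms
$b_\beta z^\beta$ with $\beta=\sum_{i\in S}k_i\alpha(i)$ and $k_i\in\Z$. For
such a term, $\beta_i=k_i\alpha(i)_i$ gives $k_i\ge0$ for each $i\in S$, and
$|\beta|=m$ gives $\sum k_i=1$. So the average equals
$\sum_{i\in S}b_{\alpha(i)}z^{\alpha(i)}$, and its modulus on $\T^n$ is at most
$\|Q\|_\infty$. Set $z_l=1$ for $l\notin S$, and choose each $z_i\in\T$,
$i\in S$, so that the $i$th term is nonnegative. This gives the required bound.
\end{proof}

\subsection{Proof of Theorem B}

As in \cite{PT}, the lower bound comes from
\begin{equation}\label{eq:product}
 \|z_1\cdots z_m\|_p=m^{-m/p},
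\end{equation}
which is the arithmetic--geometric mean inequality.

For the upper bound, put $q:=p/(p-m)\ge2$ and apply Lemma~\ref{lem:fixed} with
$r=q$. Since $(q-1)/m=q/p$, the left-hand side of \eqref{eq:weighted} is
exactly $|P|_q^q$. By scaling,
\begin{equation}\label{eq:lower-transfer}
 D_{m,p}\le m^{-1/q}K_{m,q}.
\end{equation}
For $2\le r\le q$ we have
$s_{i,q}\le s_{i,\infty}^{1-r/q}s_{i,r}^{r/q}$. H\"older's inequality,
Lemma~\ref{lem:color} and Proposition~\ref{prop:Kr} therefore give
\[
 K_{m,q}\le K_{m,\infty}^{1-r/q}K_{m,r}^{r/q}
 \le m\exp\Bigl(\frac rq+\frac{42\,m}{q\sqrt r}\Bigr).
\]
Take $r:=\min\{q,2m^{2/3}\}$. From $m^{2/3}/q\le y$ we get $r/q\le2y$ and
$m/(q\sqrt r)\le\max\{y,y^{3/2}\}$. As $1-1/q=m/p$, inequality
\eqref{eq:lower-transfer} now yields \eqref{eq:B}.

Finally,
\begin{equation}\label{eq:main-term}
 m^{m/p}=m\exp\Bigl(-\frac{p-m}p\log m\Bigr)=(1+o(1))m
 \qquad\text{uniformly for }0\le p-m\le\sqrt m.
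\end{equation}
The last assertion of the theorem follows, because $y\le a(\log m)^{1/3}$ in
the stated range.\qed

\section{Proof of Theorem C: the endpoint and its stability}

\subsection{Proof of Theorem C(i)}

We include the argument, which is essentially that of \cite{PT}. Suppose that
$z^\alpha$ involves $s\le m$ variables. The polydisc of radius $s^{-1/m}$ in
those variables lies in the unit ball of $\ell_m^n$, so Cauchy's estimate gives
$|a_\alpha|\le s\|P\|_m\le m\|P\|_m$. By \eqref{eq:product}, equality holds for
$P=z_1\cdots z_m$.\qed

\subsection{Proof of Theorem C(ii) and (iii)}

By (i), the bounds \eqref{eq:B} also hold at $p=m$. Put
$y_m:=(p_m-m)/m^{1/3}$. The quantity $\max\{y_m,y_m^{3/2}\}$ is $o(1)$ in case
(ii) and $o(\log m)$ in case (iii). Both conclusions follow from \eqref{eq:B}
and \eqref{eq:main-term}.\qed

\end{document}
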